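\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\key}{key}
\newcommand{\kk}{\Bbbk}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title{The Koszul homology algebra of a determinantal ring is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 13C40; Secondary: 13D40, 05E10, 16S37.}

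\begin{abstract}
Consider the ring defined by the minors of any size of a generic or generic symmetric matrix, or by the Pfaffians of any size of a generic alternating matrix. We prove that in characteristic zero its Koszul homology is generated by the lowest strand and is a Koszul algebra. It follows that every determinantal local ring of the expected codimension containing $\mathbb Q$ has rational Poincar\'e and Bass series, and we compute both.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a polynomial ring over a field $\kk$, and let $R=A/I$ for a homogeneous ideal $I$ containing no linear form. The Koszul complex $K(R)$ on the variables is a differential graded algebra (DGA), so its homology $H(R)\cong\Tor^A(R,\kk)$ is a bigraded algebra. As a vector space, $H(R)$ records the Betti numbers $\beta_{i,d}(R)$ of the finite resolution of $R$ over $A$. Its multiplication has a strong influence on the infinite resolution of $\kk$ over $R$, and hence on the \emph{Poincar\'e series}
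\[
P^R(z)=\sum_i\dim_\kk\Tor^R_i(\kk,\kk)\,z^i .
\]
For example, over a Golod ring all products of classes of positive degree vanish, and $P^R(z)$ is a rational function determined by the Betti numbers. Anick \cite{An} showed that in general $P^R(z)$ need not be rational.

The Betti numbers of determinantal rings in characteristic zero were found by Lascoux \cite{La} and by J\'ozefiak, Pragacz and Weyman \cite{JPW}. Much less is known about the products. Avramov asked whether $H(R)$ is generated by its lowest strand whenever $R$ is a Koszul algebra, and this turned out to be false \cite{BDGMS}. Conca, Katth\"an and Reiner \cite{CKR} proved it for the $2\times2$ minors of a symmetric matrix, and left open the case of Segre products; see also \cite[\S6.1]{Di}. For the $4\times4$ Pfaffians, Gorodentsev, Khoroshkin and Rudakov \cite{GKR} had shown that $H(R)$ is a Koszul algebra generated by hook-shaped representations. Larger minors do not define Koszul algebras, but one can still ask the following.

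\begin{Question}\label{q:main}
Is the Koszul homology of a determinantal ring generated by its lowest strand? What are the relations, and what is the Poincar\'e series of the ring?
\end{Question}

The Poincar\'e series is known when the equations are quadrics, because $R$ is then Koszul. It is also known for linear resolutions, as for maximal minors, and for Gorenstein rings whose resolution is linear up to the last step; see \cite{Av1,HS}. As far as we know, even its rationality was open in the remaining cases, such as the $3\times3$ minors of a $4\times5$ matrix.

We answer Question~\ref{q:main} in characteristic zero, for all three classical families and all sizes. The algebra $H(R)$ is Koszul (Theorem~\ref{thm:koszul}), and this determines the Poincar\'e and Bass series (Theorem~\ref{thm:series}). As in \cite{GKR,CKR}, we cut Young diagrams into diagonal hooks. To see that products of nested hooks are nonzero, we move the Koszul complex to a smooth point of the determinantal variety, where its homology is an exterior algebra. Young's seminormal form then gives a straightening law, to which Priddy's argument \cite{Pr} applies. The idea of reading the resolution of $\kk$ from a Koszul property of $H(R)$ appears, for Koszul algebras $R$, in \cite{Croll}.

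\section{The set-up and statement of the results}

Let $\kk$ have characteristic zero and fix $r\geq1$. Let $A$ be the polynomial ring on the entries of a matrix $X$, and let $R=A/I$ be one of the following.
\begin{itemize}
\item[(G)] $X$ is a generic $m\times n$ matrix with $r<m\leq n$, and $I$ is generated by its minors of size $r+1$.
\item[(S)] $X$ is a generic symmetric $n\times n$ matrix with $r<n$, and $I$ is generated by its minors of size $r+1$.
\item[(P)] $X$ is a generic alternating $n\times n$ matrix with $2r+2\leq n$, and $I$ is generated by its Pfaffians of size $2r+2$.
\end{itemize}
In each case $I$ is generated in degree $r+1$. The ring $R$ is Cohen--Macaulay, of codimension $g=(m-r)(n-r)$, $\binom{n-r+1}{2}$ or $\binom{n-2r}{2}$, respectively.

We treat some modules along with $R$. In cases (G) and (S), let $\qq\subset R$ be the ideal generated by the $r\times r$ minors of the last $r$ columns. Put $M_0=R$, and $M_j=\qq^j$ for $j\geq1$ in case (G) and for $j=1$ in case (S). We regrade $M_j$ so that it is generated in degree $0$. Up to a shift, the canonical module $\omega$ of $R$ is one of these modules. It is $M_{n-m}$ in case (G) \cite[Thm.~8.8]{BV}. In case (S) it is $M_0$ or $M_1$ according as $n-r$ is odd or even \cite{Go}. In case (P) it is $M_0$.

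For $M=M_j$, write $K(M)=K(R)\otimes_RM$ and let $H(M)$ be its homology. By Theorem~\ref{thm:lascoux} below, $H(M)$ is the direct sum of its \emph{strands}
\[
H^{(s)}(M)=\bigoplus_iH_i(M)_{i+rs},\qquad s\geq0 .
\]
The strands grade the algebra $H(R)$ and the module $H(M)$. We have $H^{(0)}(R)=\kk$, and we call $H^{(1)}(R)$ the \emph{lowest strand}. It consists of the minors or Pfaffians together with their linear syzygies of all orders.

\begin{Theorem}\label{thm:koszul}
Let $N=\kk$ or $N=H(M_j)$. Then $\Tor_p^{H(R)}(\kk,N)$ is concentrated in strand $p$ for every $p$. In other words, $H(R)$ is a Koszul algebra and each $H(M_j)$ has a linear resolution over it. In particular, $H(R)$ is generated by its lowest strand, subject only to quadratic relations.
\end{Theorem}

The relations are described by the straightening law in Proposition~\ref{prop:straight}. For $r=1$, case (S) strengthens the result of \cite{CKR} on the second Veronese ring, and case (G) is the Segre product of two polynomial rings.

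Next, define
\[
D(z)=\sum_{i,s}(-1)^s\beta_{i,i+rs}(R)\,z^{i+s},\qquad
D^\vee(z)=\pm z^{\deg D}D(1/z),
\]
where the sign makes $D^\vee(0)$ positive.

\begin{Theorem}\label{thm:series}
Let $(Q,\nn,k)$ be a regular local ring of dimension $e$ containing $\mathbb Q$. Substitute elements of $\nn$ for the variables in $X$, and suppose that the resulting ideal $J$ of minors or Pfaffians has height $g$. Then the Poincar\'e and Bass series of $\bar R=Q/J$ are
\[
\sum_i\dim_k\Tor_i^{\bar R}(k,k)\,z^i=\frac{(1+z)^e}{D(z)},\qquad
\sum_i\dim_k\Ext^i_{\bar R}(k,\bar R)\,z^i=z^{e-g}\,\frac{D^\vee(z)}{D(z)} .
\]
The same formulas hold for the graded ring $R$, with $e=\dim A$.
\end{Theorem}

\begin{Corollary}\label{cor:ext}
The Yoneda algebra $\Ext_R(\kk,\kk)$ is finitely presented, and it is generated by $\Ext^1$ and $\Ext^2$.
\end{Corollary}

\begin{Example}\label{ex:det}
Theorem~\ref{thm:lascoux} makes $D(z)$ explicit. Let $h_N(a,b)=\binom{a+b}{a}\binom{N+a}{a+b+1}$ be the dimension of the representation of $\GL_N$ with hook shape $(a+1,1^b)$. In case (G), the Giambelli and Cauchy--Binet formulas give $D(z)=\det(1-BC)$, where
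\[
B_{ab}=z^{a+1}h_m(a,b+r),\qquad C_{ba}=z^{b+1}h_n(b,a+r)\qquad(0\leq a<n-r,\ \ 0\leq b<m-r).
\]
For the $3\times3$ minors of a $4\times5$ matrix this yields
\[
P^R(z)=\frac{(1+z)^{20}}{1-40z^2-120z^3-132z^4-50z^5+15z^6+20z^7+6z^8}.
\]
\end{Example}

The assumption on the characteristic cannot be dropped.

\begin{Example}
Let $r\geq2$, and suppose that the Betti numbers of $R$ in characteristic $p$ differ from those in characteristic zero. By the universal coefficient theorem, $H_i(R)_d$ and $H_{i+1}(R)_d$ are both nonzero in characteristic $p$ for some $i$ and $d$. One of $d-i$ and $d-i-1$ is not divisible by $r$, so $H(R)$ is not generated by its lowest strand. By Hashimoto's theorem \cite{Ha}, this happens in case (G) for $p=3$ and $2\leq r\leq m-4$.
\end{Example}

This argument says nothing when $r=1$, and we do not settle the questions about positive characteristic raised in \cite{CKR}. We also leave the following open.

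\begin{Question}
In characteristic zero, is $K(R)$ quasi-isomorphic to $H(R)$ as a DGA?
\end{Question}

\section{Generating the homology by the lowest strand}

The space $E=A_1$ is $U\otimes W$, $\Sym^2V$ or $\bigwedge^2V$ in cases (G), (S) and (P), respectively. Here $\dim U=m$ and $\dim W=\dim V=n$. We write $\mathbf V$ for the pair $(U,W)$ or for the single space $V$. From now on we fix $r$ and allow the dimensions to be arbitrary.

By classical invariant theory, $M_j$ is the module of semi-invariants of weight $\det^j$ for $\GL_r$ acting on $\Sym(U\otimes\kk^r\oplus W\otimes(\kk^r)^*)$ in case (G), and for $\mathrm O_r$ acting on $\Sym(V\otimes\kk^r)$ in case (S). So in all cases the graded pieces of $H(R)$ and $H(M_j)$ are polynomial functors of $\mathbf V$ \cite[Ch.~I, App.~A]{Ma}, and the products are natural.

A \emph{shape} is a pair of partitions in case (G), and a single partition in cases (S) and (P). Operations on shapes are performed componentwise, and $\SF^\lambda$ is the irreducible polynomial functor of shape $\lambda$. Let $\theta$ range over all partitions in case (G), and over partitions with distinct parts in the other two cases. Write $\ell=\ell(\theta)$ for the number of parts. Using Frobenius notation in cases (S) and (P), define a shape $\bar\theta$ by
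\[
\text{(G)}\ \ (\theta,\theta'),\qquad
\text{(S)}\ \ (\theta_1,\dots,\theta_\ell\,|\,\theta_1-1,\dots,\theta_\ell-1),\qquad
\text{(P)}\ \ (\theta_1-1,\dots,\theta_\ell-1\,|\,\theta_1,\dots,\theta_\ell).
\]
Then $\bigwedge^iE=\bigoplus_{|\theta|=i}\SF^{\bar\theta}(\mathbf V)$, by \cite[\S I.4 and \S I.5, Ex.~9]{Ma}.

For each module $M_j$ we define an integer $s=s_j(\theta)\geq0$ and a shape $\lambda_j(\theta)$.
\begin{itemize}
\item[(G)] Determine $s$ by $\theta_s\geq s+j\geq\theta_{s+1}$, where $\theta_0=\infty$. Lengthen the first $s+j$ columns of $\theta$, and the first $s$ columns of $\theta'$, by $r$ boxes each.
\item[(S)] Determine $s$ by $\ell\in\{2s+j-1,\,2s+j\}$. Lengthen the first $2s+j$ columns of $\bar\theta$ by $r$ boxes each.
\item[(P)] Put $s=\ell$. Lengthen the first $s$ columns of $\bar\theta$ by $2r$ boxes each.
\end{itemize}
The next statement is due to \cite{La,JPW} for $j=0$. For general $j$ see \cite[Ch.~6]{We} and \cite{SSW}.

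\begin{Theorem}\label{thm:lascoux}
We have $H(M_j)=\bigoplus_\theta H_\theta(M_j)$, where $H_\theta(M_j)\cong\SF^{\lambda_j(\theta)}(\mathbf V)$ lies in homological degree $|\theta|$ and internal degree $|\theta|+r\,s_j(\theta)$.
\end{Theorem}

\begin{Lemma}\label{lem:contain}
If $\bar\theta\subseteq\lambda_j(\kappa)$, then $\theta\subseteq\kappa$. In particular, the shapes $\lambda_j(\theta)$ are pairwise distinct.
\end{Lemma}

\begin{proof}
In case (G), put $s=s_j(\kappa)$. The first component of $\lambda_j(\kappa)$ agrees with $\kappa$ in the first $s$ rows. The transpose of the second component agrees with $\kappa$ in all later rows. Both diagrams contain $\theta$, so $\theta\subseteq\kappa$.

In the other cases, the diagonal hooks of $\lambda_j(\kappa)$ have the same arm lengths as those of $\bar\kappa$, apart from a possible extra arm of length $0$ in case (S). Comparing arms gives $\theta\subseteq\kappa$. The last assertion follows because $\bar\theta\subseteq\lambda_j(\theta)$.
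\end{proof}

Put $\epsilon=2$ in case (S), and $\epsilon=1$ otherwise. For a shape $\lambda$, let $\lambda^\out$ be the union of its first $\epsilon$ diagonal hooks. The remaining boxes form a translate of a shape $\lambda^\inn$.

Suppose that $s_j(\theta)\geq1$. In case (G), let $\eta$ consist of the first row and column of $\theta$. In the other cases, let $\eta$ consist of the first $\epsilon$ rows. Let $\zeta$ be the partition formed by the rest of $\theta$. We then write $\theta=\eta*\zeta$. Directly from the definitions,
\begin{equation}\label{eq:peel}
s_0(\eta)=1,\qquad s_j(\zeta)=s_j(\theta)-1,\qquad
\lambda_j(\theta)^\out=\lambda_0(\eta),\qquad
\lambda_j(\theta)^\inn=\lambda_j(\zeta).
\end{equation}

\begin{Example}
In case (G) with $r=2$ and $j=0$, take $\theta=(3,2)=(3,1)*(1)$. Then $\lambda_0(\theta)=\big((3,2,2,2),(2,2,2,2,1)\big)$. Its outer part is $\big((3,1^3),(2,1^4)\big)$, and its inner part $\big((1^3),(1^3)\big)$ is the shape of the space of $3\times3$ minors. This $\theta$ accounts for the term $20z^7$ in Example~\ref{ex:det}.
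\end{Example}

\begin{Proposition}\label{prop:gen}
Let $M=M_j$. If $\theta=\eta*\zeta$, then $H_\theta(M)\subseteq H_\eta(R)\cdot H_\zeta(M)$. Hence $H^{(s)}(M)=H^{(1)}(R)\cdot H^{(s-1)}(M)$ for all $s\geq1$.
\end{Proposition}

\begin{proof}
Since $H(M)$ is multiplicity-free, it is enough to show that $H_\eta(R)H_\zeta(M)$ has a nonzero projection to $H_\theta(M)$. By naturality we may take the dimensions as large as we like.

Write $\mathbf V=\mathbf V'\oplus\mathbf V''$, where $\mathbf V''$ is spanned by the last $r$ basis vectors of each space, or by the last $2r$ in case (P). Put $G'=\GL(\mathbf V')$, and let $E'\subset E$ be spanned by the entries of the block of $X$ belonging to $\mathbf V'$. Choose a point $x\colon E\to\kk$ whose matrix is invertible on the block belonging to $\mathbf V''$ and zero elsewhere. It is fixed by $G'$. Let $K_x(M)=M\otimes\bigwedge E$ be the Koszul complex on the elements $y-x(y)$, for $y\in E$. Its homology is $\Tor^A(M,\kk_x)$, where $\kk_x$ is the residue field at $x$.

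\emph{Step 1: the homology at $x$.} Near $x$, the ideal $I$ is generated by the entries of the Schur complement of the invertible block. Their linear parts at $x$ are the variables spanning $E'$. Therefore $H(K_x(R))\cong\bigwedge E'$ as algebras with $G'$-action. If $j>0$, then $M$ is free near $x$ on the $j$-th power of the determinant of that block, which is $G'$-invariant. So in all cases $H(K_x(M))\cong\bigwedge E'$ as a $G'$-equivariant module over $\bigwedge E'$.

A highest weight vector of $\SF^{\bar\theta}(\mathbf V')\subset\bigwedge E'$ is the monomial $f_\theta=\bigwedge_{(k,l)\in\theta}y_{kl}$. Here $y_{kl}$ is $u_k\otimes w_l$, $v_kv_{k+l-1}$ or $v_k\wedge v_{k+l}$ in the three cases. If $\tau\in G'$ is a permutation raising by $\epsilon$ the indices that occur in $f_\zeta$, then
\begin{equation}\label{eq:hw}
f_\theta=\pm f_\eta\wedge\tau f_\zeta .
\end{equation}

\emph{Step 2: a filtration.} Let $F_d(M)$ be the sum of the spaces $M^{a}\otimes\bigwedge^iE$ with $a+i\leq d$, where $M^a$ is the part of $M$ of degree $a$. These are $G'$-stable subcomplexes that exhaust $K_x(M)$. They satisfy $F_d(R)F_{d'}(M)\subseteq F_{d+d'}(M)$, and the associated graded object is $K(M)$ with its usual products.

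For a complex $C$ of representations of $G'$, write $[C]_\theta$ for the $\SF^{\bar\theta}(\mathbf V')$-isotypic part of $H_{|\theta|}(C)$. The restriction of $\SF^\lambda(\mathbf V)$ to $G'$ involves only shapes contained in $\lambda$. By Theorem~\ref{thm:lascoux} and Lemma~\ref{lem:contain}, it follows that $[K(M)]_\theta\subseteq H_\theta(M)$. So $[K(M)]_\theta$ lies in the single internal degree $d(\theta)=|\theta|+rs_j(\theta)$. Now use the exact sequences
\[
[F_{d-1}(M)]_\theta\longrightarrow[F_d(M)]_\theta\longrightarrow[K(M)_d]_\theta .
\]
The first map is onto whenever $d\neq d(\theta)$, so $[F_d(M)]_\theta=0$ for $d<d(\theta)$. In the diagram
\begin{equation}\label{eq:roof}
\SF^{\bar\theta}(\mathbf V')=[K_x(M)]_\theta\longleftarrow[F_{d(\theta)}(M)]_\theta\longrightarrow H_\theta(M),
\end{equation}
the left map is therefore surjective and the right map is injective. The same holds for $\zeta$, and for $\eta$ with $R$ in place of $M$.

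\emph{Step 3: the product.} Lift $f_\eta$ to $a\in[F_{d(\eta)}(R)]_\eta$ and $\tau f_\zeta$ to $b\in[F_{d(\zeta)}(M)]_\zeta$. By \eqref{eq:peel} we have $d(\eta)+d(\zeta)=d(\theta)$, so $ab$ is a homology class of $F_{d(\theta)}(M)$. By \eqref{eq:hw}, its component in $[F_{d(\theta)}(M)]_\theta$ maps to $\pm f_\theta$ and is thus nonzero. By \eqref{eq:roof}, this component has a nonzero image in $H_\theta(M)$. That image is an isotypic component of $\bar a\bar b$, where $\bar a\in H_\eta(R)$ and $\bar b\in H_\zeta(M)$ are the images of $a$ and $b$. Hence $\bar a\bar b$ has a nonzero projection to $H_\theta(M)$.
\end{proof}

\section{A straightening law}

In this section we prove Theorem~\ref{thm:koszul}. We work in squarefree weight spaces, which detect polynomial functors in characteristic zero.

Call the basis vectors of $\mathbf V$ \emph{letters}, and label them by distinct positive integers. For a set $L$ of letters, let $N[L]$ be the weight space of $N$ in which the letters of $L$ have weight one and all others have weight zero. The group $\Symm_L$ of permutations of $L$ acts on it. In case (G) we allow only permutations that preserve each of the two bases.

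A \emph{tableau} is a standard filling of a shape by distinct letters. In case (G) the two components are filled from the bases of $U$ and $W$, respectively. If $H_\theta(M_j)[L]$ is nonzero, then it is a Specht module. It has Young's seminormal basis $\{v_T\}$, indexed by the tableaux of shape $\lambda_j(\theta)$ with set of entries $L$; see \cite{OV}. The vectors $v_T$ are canonical up to nonzero scalars, and they can be normalized as follows. Let $a<b$ be consecutive among the elements of $L$ in one basis, and let $t=(a\ b)$. Then
\begin{equation}\label{eq:young}
t\,v_T=\tfrac1c\,v_T+\big(1+\tfrac1c\big)v_{tT}.
\end{equation}
Here $c$ is the content of the box of $b$ minus the content of the box of $a$, and $v_{tT}=0$ if $tT$ is not standard. If $tT$ is standard, then $|c|\geq2$, so the coefficient of $v_{tT}$ is nonzero.

A \emph{layer} is a tableau of shape $\lambda_0(\eta)$ with $s_0(\eta)=1$. Layers index the basis vectors of $H^{(1)}(R)$ of squarefree weight. For a layer $S$, let $\Sigma(S)$ be the sum of its entries, and put
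\[
\key(S)=\big(\text{number of boxes of }S,\ -\Sigma(S)\big).
\]
Keys are compared lexicographically. By \eqref{eq:peel}, a tableau $T$ of shape $\lambda_j(\theta)$ with $s_j(\theta)\geq1$ has an outer part $T^\out$, which is a layer.

Let $S$ be a layer of shape $\lambda_0(\eta)$, and let $S'$ be a tableau of shape $\lambda_j(\zeta)$ having no entry in common with $S$. If $\eta*\zeta$ is defined, let $S*S'$ be the filling of $\lambda_j(\eta*\zeta)$ with outer part $S$ and inner part $S'$. We call the pair $(S,S')$ \emph{standard} if $S*S'$ is defined and is a standard filling.

\begin{Lemma}\label{lem:tri}
Modulo the span of the vectors $v_T$ with $\key(T^\out)>\key(S)$, the product $v_Sv_{S'}\in H(M_j)$ is a nonzero multiple of $v_{S*S'}$ if $(S,S')$ is standard, and is zero otherwise.
\end{Lemma}

\begin{proof}
Suppose that the product has a nonzero component in $H_\theta(M_j)$. Then $s_j(\theta)=s_j(\zeta)+1$. Also $\lambda_0(\eta)\subseteq\lambda_j(\theta)$, by the Littlewood--Richardson rule. The shape $\lambda_0(\eta)$ has only $\epsilon$ diagonal hooks, so it lies inside $\lambda_j(\theta)^\out$. If this inclusion is strict, then every $T$ of shape $\lambda_j(\theta)$ has $\key(T^\out)>\key(S)$. If it is an equality, then $\lambda_j(\theta)/\lambda_0(\eta)$ is a translate of $\lambda_j(\theta)^\inn$. The same rule then forces $\lambda_j(\theta)^\inn=\lambda_j(\zeta)$, that is, $\theta=\eta*\zeta$.

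So we may assume that $\theta=\eta*\zeta$ is defined, and study $\pi(v_Sv_{S'})$, where $\pi$ is the projection to $H_\theta(M_j)$. We must prove the assertion modulo the $v_T$ with $\Sigma(T^\out)<\Sigma(S)$. Let $L_1$ and $L_2$ be the sets of entries of $S$ and $S'$. We fix $L=L_1\sqcup L_2$ and use induction on $\Sigma(S)$.

First suppose that, in each basis, the letters of $L_1$ precede those of $L_2$. Then $(S,S')$ is standard. Consider the $\Symm_{L_1}\times\Symm_{L_2}$-equivariant map
\[
H_\eta(R)[L_1]\otimes H_\zeta(M_j)[L_2]\longrightarrow H_\theta(M_j)[L]
\]
given by multiplication followed by $\pi$. By Proposition~\ref{prop:gen}, the $\Symm_L$-translates of its image span the target, so the map is nonzero. Its image lies in the $\lambda_0(\eta)$-isotypic part for $\Symm_{L_1}$. This part is spanned by the $v_T$ for which $T^\out$ has set of entries $L_1$. Translation along the diagonal preserves contents. Hence \eqref{eq:young} shows that $v_S\otimes v_{S'}\mapsto v_{S*S'}$ defines an equivariant isomorphism onto this isotypic part. By Schur's lemma, our map is a nonzero multiple of that isomorphism.

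Otherwise there are letters $a<b$, consecutive among the elements of $L$ in one basis, with $a\in L_2$ and $b\in L_1$. Put $t=(a\ b)$. It preserves the order on $L_1$ and on $L_2$. Thus $tS$ and $tS'$ are tableaux, and $\pi(v_Sv_{S'})$ is a nonzero multiple of $t\,\pi(v_{tS}v_{tS'})$. Since $\Sigma(tS)=\Sigma(S)-(b-a)$, induction gives
\[
\pi(v_{tS}v_{tS'})=\gamma\,v_{t(S*S')}+\sum_{\Sigma(T^\out)<\Sigma(tS)}\gamma_Tv_T .
\]
Here $\gamma\neq0$ if $t(S*S')$ is standard, and the first term is absent if it is not.

Now apply $t$ and use \eqref{eq:young}. This raises $\Sigma(T^\out)$ by at most $b-a$. So the only resulting term that can have $\Sigma(T^\out)\geq\Sigma(S)$ is $v_{S*S'}$, and it occurs precisely when $S*S'$ and $t(S*S')$ are both standard. It remains to observe that if $S*S'$ is standard, then so is $t(S*S')$. Indeed, $b$ lies in the outer part and the smaller letter $a$ in the inner part, so they share neither a row nor a column.
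\end{proof}

A \emph{word} of length $s$ for $M_j$ is a sequence $w=(T_1,\dots,T_s;T_{s+1})$ of tableaux with disjoint sets of entries, where $T_1,\dots,T_s$ are layers and $T_{s+1}$ has shape $\lambda_j(\zeta)$ with $s_j(\zeta)=0$. For $j=0$ the last tableau is empty. Put
\[
v_w=v_{T_1}\cdots v_{T_{s+1}}\in H^{(s)}(M_j),\qquad\key(w)=(\key(T_1),\dots,\key(T_s)).
\]
Keys of words of equal length are compared lexicographically. A position $k\in\{1,\dots,s\}$ is \emph{standard} if the pair $(T_k,T_{k+1})$ is standard; for $k<s$ this is meant with respect to $M_0$. The word is \emph{standard} if all its positions are.

\begin{Proposition}\label{prop:straight}
The products $v_w$, where $w$ runs over the standard words of length $s$ with set of entries $L$, form a basis of $H^{(s)}(M_j)[L]$. If $w$ is not standard, then $v_w$ is a linear combination of products $v_{w'}$ with $w'$ standard and $\key(w')>\key(w)$.
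\end{Proposition}

\begin{proof}
Consider first the products of two factors, in $H^{(2)}(R)$ or in $H^{(1)}(M_j)$. By Lemma~\ref{lem:tri} and descending induction on the key, each basis vector $v_T$ is a combination of standard products whose first factor has key at least $\key(T^\out)$. Applying the lemma again, a nonstandard product $v_Sv_{S'}$ is a combination of standard products whose first factor has key greater than $\key(S)$.

Using this relation at a nonstandard position of $w$ rewrites $v_w$ in terms of words of greater key. There are only finitely many words on the set $L$, so the process stops. This proves the second assertion. Together with Proposition~\ref{prop:gen}, it shows that the standard words span.

To finish, we count. By \eqref{eq:peel}, a tableau of shape $\lambda_j(\theta)$ with $s_j(\theta)=s$ peels into a standard word of length $s$. Conversely, the shapes in a standard word fit together into such a shape. Indeed, when $s_j(\zeta)\geq1$, whether $\eta*\zeta$ is defined depends only on $\eta$ and on the outer part of $\lambda_j(\zeta)$. The resulting filling is standard, because adjacent boxes lie in the same piece or in consecutive pieces. So the number of standard words equals $\dim H^{(s)}(M_j)[L]$.
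\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
Put $H_+=\bigoplus_{s\geq1}H^{(s)}(R)$. The normalized bar complex, with terms $H_+^{\otimes p}\otimes N$, computes $\Tor^{H(R)}_p(\kk,N)$ and is a complex of polynomial functors. So it suffices to show that its part $B$ of strand $s$ and weight $L$ has homology only for $p=s$. For $N=\kk$ we use the words for $M_0$, but declare the last position to be nonstandard. This reflects the fact that $H_+$ acts as zero on $\kk$.

By Proposition~\ref{prop:straight}, $B$ has a basis consisting of the pairs $(w,P)$. Here $w$ is a word of length $s$ on the set $L$, and $P\subseteq\{1,\dots,s\}$ is a set containing all nonstandard positions of $w$. The set $P$ marks the tensor signs, so $p=|P|$. The differential is a signed sum over the ways of removing one tensor sign. Removing it at a standard position $k$ gives $(w,P\setminus\{k\})$. Removing it at a nonstandard position gives a combination of pairs whose words have greater key, again by Proposition~\ref{prop:straight}.

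Filter $B$ by keys. The associated graded complex is a direct sum over the words $w$. The summand of $w$ is the augmented chain complex of the simplex on the standard positions of $w$, up to a shift. It is acyclic unless $w$ has no standard position, and in that case it is concentrated in degree $p=s$.
\end{proof}

\section{Poincar\'e and Bass series}

We recall some facts from \cite{Av2} and \cite[\S\S7.2, 10.2]{Av3}. Let $\bar R=Q/J$, with $(Q,\nn,k)$ regular local of characteristic zero and $J\subseteq\nn^2$. A \emph{minimal model} of $\bar R$ is a DGA resolution $Q[Y]\to\bar R$ that is free graded-commutative on sets $Y_i$ of variables of degree $i\geq1$, and satisfies $\partial Y\subseteq(\nn+(Y))^2$. Minimal models exist, and $K(\bar R)$ is quasi-isomorphic as a DGA to $k[Y]=k\otimes_QQ[Y]$. One has
\begin{equation}\label{eq:model}
\frac{P^{\bar R}(z)}{(1+z)^{\dim Q}}=\sum_i\dim_k\Tor_i^{k[Y]}(k,k)\,z^i=\prod_{i\geq1}\big(1-(-z)^{i+1}\big)^{(-1)^i|Y_i|}.
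\end{equation}
Moreover, $\Ext_{\bar R}(k,k)$ is the enveloping algebra of a graded Lie algebra $\pi$. The space $\pi^1$ is dual to $\nn/\nn^2$, the space $\pi^{i+1}$ is dual to $kY_i$, and the bracket is dual to the quadratic part of $\partial$. The enveloping algebra of $\pi^{\geq2}$ is $\Ext_{k[Y]}(k,k)$. All of this holds equally for graded rings.

\begin{proof}[Proof of Theorem~\ref{thm:series}]
We begin with the graded ring $R$. Let $C$ be the DG $K(R)$-module $\kk$ or $K(M_j)$. Filtering the bar construction by length gives a spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=\Tor_p^{H(R)}(\kk,H(C))_q\ \Longrightarrow\ \Tor_{p+q}^{K(R)}(\kk,C).
\end{equation}
Here $q$ is the homological degree coming from $H(R)$ and $H(C)$, and the differentials preserve the internal degree. By Theorem~\ref{thm:koszul}, $E^2_{p,q}$ lies in internal degree $q+rp$. The differential $d^k$ lands in position $(p-k,\,q+k-1)$, where the internal degree is smaller by $k(r-1)+1>0$. So \eqref{eq:ss} degenerates.

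For a module $N$ graded by strands and by homological degree, put $h_N(u,z)=\sum_{s,i}\dim N^{(s)}_i\,u^sz^i$. The Euler characteristic of the bar complex, together with Theorem~\ref{thm:koszul}, gives
\[
\sum_{p,q}\dim E^2_{p,q}\,(-u)^pz^q=\frac{h_{H(C)}(u,z)}{h_{H(R)}(u,z)} .
\]
Set $u=-z$ and note that $h_{H(R)}(-z,z)=D(z)$. We obtain
\begin{equation}\label{eq:quot}
\sum_i\dim\Tor_i^{K(R)}(\kk,C)\,z^i=\frac{h_{H(C)}(-z,z)}{D(z)} .
\end{equation}
For $C=\kk$, equations \eqref{eq:model} and \eqref{eq:quot} give the formula for $P^R(z)$.

Next take $C=K(\omega)$, with $\omega$ generated in degree $0$. Since $K(R)$ is free over $R$, we have $\Tor^{K(R)}(\kk,C)=\Tor^R(\kk,\omega)$. The minimal $A$-resolution of $\omega$ is dual to that of $R$. So if $H_g(R)$ lies in strand $\sigma$, then $\beta_{i,i+rs}(\omega)=\beta_{g-i,\,g-i+r(\sigma-s)}(R)$. It follows that
\[
h_{H(C)}(-z,z)=(-1)^\sigma z^{g+\sigma}D(1/z)=D^\vee(z).
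\]
Thus the Betti numbers of $\omega$ over $R$ have generating function $D^\vee(z)/D(z)$. For a Cohen--Macaulay ring with canonical module, the Bass series is this generating function multiplied by $z^{\dim R}$. This proves the theorem for $R$.

For $\bar R$, take $\kk=\mathbb Q$ and let $A\to Q$ be the substitution. The $A$-modules $R$ and $\omega$ are perfect of grade $g$, and $J=IQ$ has grade $g$. Hence their free resolutions over $A$ remain acyclic after tensoring with $Q$ \cite[Thm.~3.5]{BV}. In particular, $\omega\otimes_AQ$ is the canonical module of $\bar R$.

If $A[Y]$ is a graded minimal model of $R$, then $Q\otimes_AA[Y]$ is therefore a minimal model of $\bar R$ on the same variables. Now \eqref{eq:model} gives the Poincar\'e series. Similarly, let $F$ be the minimal $R$-free resolution of $\omega$. Then $F\otimes_AQ$ has homology $\Tor^A(\omega,Q)$, so it is a minimal $\bar R$-free resolution of the canonical module. This gives the Bass series, because $\dim\bar R=e-g$.
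\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
For $C=\kk$, the dual of \eqref{eq:ss} is a degenerate spectral sequence of algebras. So the enveloping algebra of $\pi^{\geq2}$ has a filtration, finite in each degree, whose associated graded algebra is $\Ext_{H(R)}(\kk,\kk)$. By Theorem~\ref{thm:koszul}, this is a quadratic algebra generated by the dual of the finite-dimensional space $H^{(1)}(R)$. Lifting its generators and relations shows that $\pi^{\geq2}$ is finitely presented, with generators in cohomological degrees $i+1$ and internal degrees $i+r$. Since $\pi^1$ is finite-dimensional, $\pi$ and its enveloping algebra are finitely presented too.

It remains to show that for $i\geq2$ the part of $\pi^{i+1}$ of internal degree $i+r$ is spanned by brackets. Define the \emph{row} of a bihomogeneous element of $A[Y]$ to be its internal degree minus its homological degree. The differential raises rows by one. It is injective on $\kk Y_i$, because $A[Y]$ is acyclic and all boundaries are decomposable.

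The variables of $A$ have row $1$, and those of $Y_1$ have row $r$. For $y\in\kk Y_i$ with $i\geq2$, every monomial of $\partial y$ has at least two factors, one of which lies in $Y$. By induction on $i$, all variables in $Y$ have row at least $r$. If $y$ has row exactly $r$, then every monomial of $\partial y$ has exactly two factors. So the quadratic part of $\partial$ is injective on the part of $\kk Y_i$ of row $r$. Dualizing gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D.~Anick, \emph{A counterexample to a conjecture of Serre}, Ann. of Math. 115 (1982), 1--33.

\bibitem{Av1} L.~L.~Avramov, \emph{Small homomorphisms of local rings}, J. Algebra 50 (1978), 400--453.

\bibitem{Av2} L.~L.~Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque 113--114 (1984), 15--43.

\bibitem{Av3} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

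\bibitem{BDGMS} A.~Boocher, A.~D'Al\`i, E.~Grifo, J.~Monta\~no and A.~Sammartano, \emph{Edge ideals and DG algebra resolutions}, Matematiche (Catania) 70 (2015).

\bibitem{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{CKR} A.~Conca, L.~Katth\"an and V.~Reiner, \emph{The Koszul homology algebra of the second Veronese is generated by the lowest strand}, arXiv:1710.04293.

\bibitem{Croll} A.~Croll et al., \emph{Detecting Koszulness and related homological properties from the algebra structure of Koszul homology}, Nagoya Math. J. 238 (2020).

\bibitem{Di} R.~N.~Diethorn, \emph{A survey on the Koszul homology algebra}, arXiv:2103.07767.

\bibitem{GKR} A.~L.~Gorodentsev, A.~S.~Khoroshkin and A.~N.~Rudakov, \emph{On syzygies of highest weight orbits}, Amer. Math. Soc. Transl. Ser.~2, 221 (2007).

\bibitem{Go} S.~Goto, \emph{The divisor class group of a certain Krull domain}, J. Math. Kyoto Univ. 17 (1977); \emph{On the Gorensteinness of determinantal loci}, ibid. 19 (1979).

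\bibitem{Ha} M.~Hashimoto, \emph{Determinantal ideals without minimal free resolutions}, Nagoya Math. J. 118 (1990), 203--216.

\bibitem{HS} J.~Herzog and M.~Steurich, \emph{Two applications of change of rings theorems for Poincar\'e series}, Proc. Amer. Math. Soc. 73 (1979).

\bibitem{JPW} T.~J\'ozefiak, P.~Pragacz and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque 87--88 (1981), 109--189.

\bibitem{La} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. 30 (1978), 202--237.

\bibitem{Ma} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996), 581--605.

\bibitem{Pr} S.~Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

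\bibitem{SSW} S.~Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. 19 (2013), 655--698.

\bibitem{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
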